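\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def\IN{\mathbb{N}}
\def\IR{\mathbb{R}}
\def\Baire{{\IN^\IN}}
\def\Cantor{{\{0,1\}^\IN}}
\def\dom{\mathrm{dom}}
\def\id{\mathrm{id}}
\def\C{\mathsf{C}}
\def\UC{\mathsf{UC}}
\def\List{\mathsf{List}}
\def\NON{\mathsf{NON}}
\def\RT{\mathsf{RT}}
\def\leqT{\leq_{\mathrm T}}
\def\geqT{\geq_{\mathrm T}}
\def\nleqT{\not\leq_{\mathrm T}}
\def\equivT{\equiv_{\mathrm T}}
\def\leqW{\leq_{\mathrm W}}
\def\lW{<_{\mathrm W}}
\def\equivW{\equiv_{\mathrm W}}
\def\leqC{\leq_{\mathrm W}^*}
\def\equivC{\equiv_{\mathrm W}^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}[theorem]{Fact}
\newenvironment{proof}{{\bf Proof.}}{\hspace*{\fill}$\Box$\\}

\begin{document}

\begin{frontmatter}

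\title{Roots of Weihrauch Degrees and a\\ Uniform Join Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study roots with respect to composition in the Weihrauch lattice. Pauly asked whether this lattice has a square-root operator. We show that it has none, whether roots are taken exactly or as best approximations from above or below. The main result determines the roots of all finite levels of the Borel hierarchy: the $n$--fold limit has an $m$--th root if and only if $m$ divides $n$, and the root is then unique up to an oracle. This holds for arbitrary multi-valued functions, without any definability assumption. The same divisibility criterion applies to iterated limits followed by closed choice on Cantor space or on the reals. Neither the Bolzano-Weierstra\ss{} Theorem nor Ramsey's Theorem for triples has a square root. The main tool is a uniform version of the join theorem of Shore and Slaman, which leads to a Cancellation Theorem for compositions. Under projective determinacy we also obtain a logarithm, which turns the composition of projective problems into addition. Finally, we answer a second open question: listing the points of a countable closed subset of Cantor space has to be applied three times, and not just twice, in order to obtain unique choice on Baire space.
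\end{abstract}

\begin{keyword}
Computable analysis \sep Weihrauch reducibility \sep closed choice \sep Turing jump.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper is concerned with the following task:

\begin{quote}
Given a problem, split it into a prescribed number of equal consecutive steps.
\end{quote}

In the Weihrauch lattice this task has an exact meaning. The compositional product $f\star g$ captures what can be computed with one call to $g$ followed by one call to $f$, and $f^{[m]}$ denotes the $m$--fold product of $f$ with itself. We call $f$ an {\em $m$--th root} of $F$ if $f^{[m]}\equivW F$. Several natural problems are roots of strictly stronger ones.

\begin{itemize}
\item Finding a descending sequence in an ill-founded linear order is a square root of closed choice $\C_\Baire$ on Baire space \cite{GPV21}.
\item The problem of performing finitely many robust divisions is not closed under composition, but its square is \cite{KP16}.
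\item The problem $\List$ of enumerating the points of a countable closed subset of Cantor space is a cube root of unique choice $\UC_\Baire$ \cite{KMP20}.
\end{itemize}

Pauly \cite{Pau20} collected these examples and asked whether there is a square-root operator on the Weihrauch degrees, and whether two applications of $\List$ already yield $\UC_\Baire$. To our knowledge both questions have remained open. We answer both in the negative.

The first question can be read in three ways. The operator could map $F$ to an exact root, to the least $g$ with $F\leqW g\star g$, or to the greatest $g$ with $g\star g\leqW F$. The two approximate versions fail for simple reasons (Section~\ref{sec:choice}). For exact roots a single counterexample would formally suffice, but it would say little. We therefore ask which of the standard classes of computable analysis can be subdivided. The central case is the limit map, whose powers $\lim^{[n]}$ are complete for the finite levels of the effective Borel hierarchy. A square root of $\lim$ would be half a Turing jump, and the interval between the identity and $\lim$ contains many candidates. We prove (Theorem~\ref{thm:limit-roots}) that for every multi-valued $f$
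\[f^{[m]}\equivW{\lim}^{[n]}\quad\Longrightarrow\quad m\mid n\ \mbox{ and }\ f\equivW{\lim}^{[n/m]}\mbox{ relative to an oracle.}\]

The method resembles that of the Uniform Low Basis Theorem of Brattka, de Brecht and Pauly \cite{BBP12}. They make a classical existence theorem uniform by producing the jump of the desired point instead of the point itself. A subsequent limit then has nothing left to do, and a factor disappears from a composition: $\lim\star\,\C_\IR\equivW\lim$. We treat the join theorem of Posner and Robinson \cite{PR81} and of Shore and Slaman \cite{SS99} in the same way. The uniform version hides an arbitrary input in a point whose $a$--th jump depends continuously on that input. This allows us to cancel $a$ limits on one side of a reduction against an unknown problem on the other side. The Uniform Low Basis Theorem itself then carries our result from limits to closed choice after limits. The Quotient Theorem of \cite{BBP12}, which removes compact choice from computations of single-valued functions, has an analogue in our answer to the second question.

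The closest earlier result is the inverse jump theorem of Brattka, H\"olzl and Kuyper \cite{BHK17}, which cancels one limit against another by uniform jump inversion. The use of join theorems to exclude intermediate jump operators goes back to Slaman and Steel \cite{SS88}, who considered Borel order preserving functions on the Turing degrees. Kihara \cite{Kih15} applied the Shore-Slaman theorem to decompose Borel functions, and Lutz \cite{Lut23} related the Posner-Robinson theorem to Solecki's dichotomy. The roots studied here need not be single-valued, degree invariant or definable.

\section{Weihrauch Reducibility and Composition}

We refer to \cite{BGP21} for background. Every Weihrauch degree has a representative on Baire space, so a {\em problem} is a partial multi-valued function $f:\subseteq\Baire\rightrightarrows\Baire$. The points $p\in\dom(f)$ are its {\em instances}, and the elements of $f(p)$ are the {\em solutions} of $p$. We write $\langle p,q\rangle$ or $p\oplus q$ for the usual pairing.

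\begin{definition}[Weihrauch reducibility]\rm
We write $f\leqW g$ if there are computable $H,K:\subseteq\Baire\to\Baire$ such that for every $p\in\dom(f)$ we have $H(p)\in\dom(g)$ and $K\langle p,q\rangle\in f(p)$ for all $q\in g(H(p))$. We write $f\leqC g$ if there are continuous such $H,K$, or equivalently, ones that are computable relative to some oracle.
\end{definition}

Let $\Phi_e$ be the $e$--th Turing functional, and let $\eta_w(q):=\Phi_{w(0)}\langle w,q\rangle$. Every function that is computable relative to $r$ is a restriction of some $\eta_w$, and the {\em code} $w$ can be computed from $r$ and an index.

\begin{definition}[Compositional product]\rm
The instances of $f\star g$ are the pairs $\langle w,p\rangle$ such that $p\in\dom(g)$ and $\eta_w(q)\in\dom(f)$ for all $q\in g(p)$. The solutions are the pairs $\langle q,y\rangle$ with $q\in g(p)$ and $y\in f(\eta_w(q))$. We put $f^{[0]}:=\id$ and $f^{[m+1]}:=f^{[m]}\star f$.
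\end{definition}

The degree of $f\star g$ is the largest degree of a composition $f_0\circ g_0$ with $f_0\leqW f$ and $g_0\leqW g$. On degrees the product is monotone and associative with neutral element $\id$ \cite{BP18}, and this relativizes to $\leqC$. If $g$ has an instance, then $f\leqC f\star g$ and $f\leqC g\star f$. If $g$ has a computable instance, then these reductions are computable.

By $J^n$ we denote the iterated Turing jump $p\mapsto p^{(n)}$, with $J^0=\id$. It is well known that $J^n\equivW\lim^{[n]}$. Hence $J^i\star J^j\equivW J^{i+j}$. Moreover, $J^i\leqC J^j$ holds only if $i\leq j$. A statement holds {\em for all large $r$} if there is a $z$ such that it holds for all $r\geqT z$.

Closed choice $\C_X$ is the problem of finding a point in a non-empty closed subset of $X$, given an enumeration of basic open sets that exhaust its complement. Its restriction to singletons is $\UC_X$. We use two results from \cite{BBP12}. The first is a consequence of the Independent Choice Theorem. The second combines the Uniform Low Basis Theorem with the fact that a low computable map followed by a limit computable map is limit computable.

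\begin{known}[Brattka, de Brecht and Pauly]\label{fact:choice}
\begin{enumerate}
\item $\C_X\star\C_X\equivW\C_X$ for $X\in\{\IN,\Cantor,\IR,\Baire\}$.
\item $\lim\star\,\C_X\equivW\lim$ for $X\in\{\IN,\Cantor,\IR\}$.
\end{enumerate}
\end{known}

\section{A Uniform Join Theorem}

We start from three classical theorems, stated in relativized form. They are due to Friedberg \cite{Fri57} (applied $i$ times), Posner and Robinson \cite{PR81}, and Shore and Slaman \cite{SS99}, respectively.

\begin{known}\label{fact:join}
Let $i\geq0$ and $a\geq1$.
\begin{enumerate}
\item If $s^{(i)}\leqT y$, then there is a $t\geqT s$ with $t^{(i)}\equivT y$.
\item If $c\nleqT s$ and $c\oplus s'\leqT x$, then there is a $t\geqT s$ with $t\oplus c\equivT t'\equivT x$.
\item If $c\nleqT s^{(a-1)}$, then there is a $t\geqT s$ with $t\oplus c\equivT t^{(a)}\equivT c\oplus s^{(a)}$.
\end{enumerate}
\end{known}

Together they allow us to prescribe the jump in the third statement.

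\begin{lemma}\label{lem:join}
Let $a\geq1$, $c\nleqT s^{(a-1)}$ and $c\oplus s^{(a)}\leqT x$. Then there is a $t\geqT s$ with $t\oplus c\equivT t^{(a)}\equivT x$.
\end{lemma}
\begin{proof}
By (2) there is a $y\geqT s^{(a-1)}$ with $y\oplus c\equivT y'\equivT x$. In particular, $c\nleqT y$. By (1) there is an $s_1\geqT s$ with $s_1^{(a-1)}\equivT y$. By (3) there is a $t\geqT s_1$ with $t\oplus c\equivT t^{(a)}\equivT c\oplus y'\equivT x$.
\end{proof}

Uniformity is obtained from a game. The next lemma is a form of Martin's argument for cones and pointed trees \cite{Mar68}.

\begin{lemma}[Uniformization]\label{lem:game}
Let $S\subseteq\IN\times\Baire$ be Borel, and suppose that for every $z$ there is a pair $(i,x)\in S$ with $z\leqT x$. Then there are a number $i$, a continuous $\pi:\Baire\to\Baire$ and a computable $D$ such that
\[(i,\pi(p))\in S\quad\mbox{and}\quad D(\pi(p))=p\qquad\mbox{for all }p\in\Baire.\]
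Under projective determinacy the same holds for projective $S$.
\end{lemma}
\begin{proof}
Player I begins with a pair of numbers $(i,e)$. Then the players alternate, II playing the values of a sequence $p$ and I those of a sequence $x$. Player I wins if $(i,x)\in S$ and $\Phi_e(x)=p$. This game is determined, in the Borel case by \cite{Mar75}.

Let $\sigma$ be a strategy for II, and pick $(i,x)\in S$ with $\sigma\leqT x$. The reply of $\sigma$ to $(i,e)$ and $x$ is computable from $x$, uniformly in $e$. By the Recursion Theorem there is an $e$ for which this reply equals $\Phi_e(x)$. Hence $\sigma$ is not winning, and so I has a winning strategy. Its first move provides $i$ and $D:=\Phi_e$, and its reply to $p$ is $\pi(p)$.
\end{proof}

\begin{theorem}[Uniform Join Theorem]\label{thm:join}
Let $a\geq1$ and $c\nleqT s^{(a-1)}$. Then there are a map $\tau:\Baire\to\Baire$ and computable functions $D,E$ such that
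\begin{enumerate}
\item $\tau$ and $J^a\circ\tau$ are continuous,
\item $E(\tau(p))=s$ and $D\langle\tau(p),c\rangle=p$ for all $p\in\Baire$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ consist of all $(\langle e_0,e_1,e_2,e_3\rangle,x)$ such that $t:=\Phi_{e_0}(x)$ is defined and
\[\Phi_{e_1}(x)=t^{(a)},\qquad\Phi_{e_2}\langle t,c\rangle=x,\qquad\Phi_{e_3}(t)=s.\]
This set is Borel, and by Lemma~\ref{lem:join} every $x\geqT c\oplus s^{(a)}$ occurs in it. Lemma~\ref{lem:game} yields fixed indices $e_0,\dots,e_3$, a continuous $\pi$ and a computable left inverse $D_0$ of $\pi$. We put $\tau:=\Phi_{e_0}\circ\pi$, $D:=D_0\circ\Phi_{e_2}$ and $E:=\Phi_{e_3}$. Then (2) holds, and $J^a\circ\tau=\Phi_{e_1}\circ\pi$ is continuous.
\end{proof}

The first condition says that $\tau$ is continuous with respect to the initial topology of $J^a$, which was studied for $a=1$ in \cite{BBP12}. Thus $a$ jumps applied to $\tau(p)$ come for free. On the other hand, a machine that knows the single point $c$ can read off the entire input $p$.

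\section{Encoding and Cancellation}

To apply the Uniform Join Theorem we need a problem that supplies a point $c$. This suggests the following invariant.

\begin{definition}[Encoding and depth]\rm
A problem $g$ {\em encodes $c$ over $s$} if there are an instance $p\leqT s$ and an $s$--computable function $K$ with $K(q)=c$ for all $q\in g(p)$. The {\em depth} $d(g)$ is the least $a\in\IN$ such that, for all large $s$, every point that $g$ encodes over $s$ is computable in $s^{(a)}$. If there is no such $a$, then $d(g):=\infty$.
\end{definition}

If $g\leqC h$, then for all large $s$ everything that $g$ encodes over $s$ is also encoded by $h$ over $s$. Hence $d(g)\leq d(h)$. It is also clear that $d(J^n)=n$.

A problem of depth at least $a$ need not compute $J^a$, since its useful instances can be very sparse. Nevertheless, it can be cancelled against $J^a$.

\begin{theorem}[Cancellation]\label{thm:cancel}
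Let $f,g,h$ be problems and $a\in\IN$, where $\dom(g)\neq\emptyset$ and $d(g)\geq a$. Then
\[f\star g\leqC h\star J^a\quad\Longrightarrow\quad f\leqC h.\]
\end{theorem}
\begin{proof}
For $a=0$ this follows from $f\leqC f\star g$. Let $a\geq1$, and let the given reduction be witnessed by functions $H,K$ that are computable in $z$. Since $d(g)>a-1$, there are $s\geqT z$ and $c\nleqT s^{(a-1)}$ such that $g$ encodes $c$ over $s$, say by the instance $p_0$ and the function $K_0$. Let $\tau,D,E$ be given by Theorem~\ref{thm:join} for $c$ and $s$.

Let $p\in\dom(f)$ and $t:=\tau(p)$. From $t$ we compute $s=E(t)$. From $t$ and $s$ we compute $p_0$ and a code $w$ of the function
\[q\mapsto D\langle t,K_0(q)\rangle.\]
This function maps every $q\in g(p_0)$ to $D\langle t,c\rangle=p$. Hence $\langle w,p_0\rangle$ is an instance of $f\star g$, and the second component of each of its solutions lies in $f(p)$.

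Now consider the instance $\langle v,u\rangle:=H\langle w,p_0\rangle$ of $h\star J^a$. Since $H$ is computable in $s$, the point $u$ is obtained from $t$ by a computable function that does not depend on $p$. Therefore $u^{(a)}$ is obtained from $t^{(a)}$ by a computable function that does not depend on $p$. As $t$ and $t^{(a)}$ depend continuously on $p$, so do $w$, $v$ and $u^{(a)}$.

Consequently $p\mapsto\eta_v(u^{(a)})$ is a continuous map from $\dom(f)$ to $\dom(h)$. If $y\in h(\eta_v(u^{(a)}))$, then $\langle u^{(a)},y\rangle$ is a solution of $\langle v,u\rangle$. The second component of $K\langle\langle w,p_0\rangle,\langle u^{(a)},y\rangle\rangle$ then lies in $f(p)$, and it depends continuously on $p$ and $y$. This proves $f\leqC h$.
\end{proof}

For $g=J^a$ this is essentially the inverse jump theorem of \cite{BHK17}. For the study of roots it matters that $g$ can be a problem about which we know nothing except its depth.

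\section{Counting Jumps}

Cancellation yields upper bounds on the factors of a composition. For lower bounds we need a second invariant. It has to take into account that a solution may reveal its information only after several further jumps. All problems in this section are assumed to have non-empty domains.

\begin{definition}[Gain]\rm
A problem $f$ {\em gains $k$ jumps with delay $j$} if there is a continuous $H:\Baire\to\dom(f)$ such that
\[r^{(j+k)}\leqT(r\oplus q)^{(j)}\qquad\mbox{for all large $r$ and all }q\in f(H(r)).\]
By $\lambda(f)\in\IN\cup\{\infty\}$ we denote the supremum of all $k$ such that $f$ gains $k$ jumps with some delay.
\end{definition}

The delay can always be increased, by taking jumps on both sides.

\begin{lemma}\label{lem:gain}
\begin{enumerate}
\item If $f\leqC g$, then $\lambda(f)\leq\lambda(g)$.
\item $\lambda(f\star g)\geq\lambda(f)+\lambda(g)$.
\item If $J^j\star f\leqC J^{j+n}$, then $\lambda(f)\leq n$ and $d(f)\leq j+n$.
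\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H$ witness a gain of $f$, and let $H_1,K_1$ witness the reduction. For large $r$ and $q\in g(H_1H(r))$, the point $K_1\langle H(r),q\rangle\in f(H(r))$ is computable in $r\oplus q$. So $H_1\circ H$ witnesses the same gain for $g$.

(2) Let $f$ and $g$ gain $k$ and $l$ jumps by $H_f$ and $H_g$, with a common delay $j$. Put $H(r):=\langle w_r,H_g(r)\rangle$, where $w_r$ is a code of $q\mapsto H_f(r\oplus q)$ that depends continuously on $r$. For large $r$ every solution $\langle q,y\rangle$ of $H(r)$ satisfies
\[r^{(j+k+l)}\leqT(r\oplus q)^{(j+k)}\leqT(r\oplus q\oplus y)^{(j)}.\]

(3) Let $r$ be large and let $p\leqT r$ be an instance of $f$. With a code $w\leqT r$ of $q\mapsto r\oplus q$ we obtain an instance $\langle w,p\rangle$ of $J^j\star f$. By assumption it has a solution that is computable in $r^{(j+n)}$. Thus there is a $q\in f(p)$ with $(r\oplus q)^{(j)}\leqT r^{(j+n)}$. This gives $d(f)\leq j+n$. If $f$ gains $k$ jumps by $H$ with a delay $i\geq j$, then the choice $p=H(r)$ gives $r^{(i+k)}\leqT(r\oplus q)^{(i)}\leqT r^{(i+n)}$. Hence $k\leq n$.
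\end{proof}

In particular, $\lambda(J^n)=n$, and $\lambda(\C_\IR)=0$ by Fact~\ref{fact:choice}(2). The next lemma connects the two invariants: whatever the second step of a computation cannot encode must have been gained in the first step.

\begin{lemma}[Division]\label{lem:division}
If $J^{a+k}\leqC g\star f$ and $d(g)\leq a$, then $\lambda(f)\geq k$.
\end{lemma}
\begin{proof}
Let $H,K$ witness the reduction, and write $H(r)=\langle w_r,p_r\rangle$. Let $r$ be large and $q\in f(p_r)$. Then $g$ encodes $r^{(a+k)}$ over $r\oplus q$, namely by the instance $\eta_{w_r}(q)$ and the function $y\mapsto K\langle r,\langle q,y\rangle\rangle$. Since $r\oplus q$ is large too, we obtain $r^{(a+k)}\leqT(r\oplus q)^{(a)}$. So $r\mapsto p_r$ shows that $f$ gains $k$ jumps with delay $a$.
\end{proof}

For definable problems $\lambda$ behaves like a logarithm. The following theorem is the only result for which we go beyond ZFC, and it is not used later. A problem is called {\em projective} if its graph is.

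\begin{theorem}[Logarithm]\label{thm:log}
Assume projective determinacy. Then $\lambda(f\star g)=\lambda(f)+\lambda(g)$ for all projective problems $f$ and $g$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gain}(2) we can assume that $k:=\lambda(f)$ and $l:=\lambda(g)$ are finite, and only the upper bound has to be proved. We first claim that for each $j$ and all large $r$ the following holds: if $c\nleqT r^{(j+k)}$, then every $r$--computable instance of $f$ has a solution $q$ with $c\nleqT(r\oplus q)^{(j)}$.

Suppose that this fails for $j$. Then above every $z$ there is an $r$ with a counterexample, consisting of a point $c$ and an instance $p\leqT r$. By Fact~\ref{fact:join}(3) there is a $t\geqT r$ with $t\oplus c\equivT t^{(j+k+1)}$. Hence
\[t^{(j+k+1)}\leqT(t\oplus q)^{(j)}\qquad\mbox{for all }q\in f(p).\]
Let $S$ be the set of all $(e,t)$ such that $p=\Phi_e(t)$ is an instance of $f$ with this property. This set is projective, and Lemma~\ref{lem:game} yields an index $e$ and a map $\pi$. We have $\pi(r)\equivT r$ for all large $r$. So $\Phi_e\circ\pi$ shows that $f$ gains $k+1$ jumps, which is a contradiction. The claim holds in the same way for $g$ and $l$.

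Now fix $j$, let $r$ be large and let $\langle w,p\rangle\leqT r$ be an instance of $f\star g$. Put $c:=r^{(j+k+l+1)}$. The claim for $g$ and $j+k$ gives a $q\in g(p)$ with $c\nleqT(r\oplus q)^{(j+k)}$. The claim for $f$ and $j$ gives a $y\in f(\eta_w(q))$ with $c\nleqT(r\oplus q\oplus y)^{(j)}$. So $f\star g$ does not gain $k+l+1$ jumps with delay $j$.
\end{proof}

\section{Roots of Limits}

We now return to ZFC and to arbitrary problems. The next definition generalizes the property of closed choice in Fact~\ref{fact:choice}(2).

\begin{definition}[Order]\rm
A problem $F$ has {\em order $n$} if $J^n\leqC F$ and $J^j\star F\leqC J^{j+n}$ for some $j\in\IN$.
\end{definition}

\begin{theorem}[Roots]\label{thm:roots}
Let $F$ have order $n$, witnessed by $j$, and let $m\geq1$. If $f^{[m]}\equivC F$, then $m$ divides $n$ and $J^j\star f\leqC J^{j+n/m}$.
\end{theorem}
\begin{proof}
We can assume $m\geq2$. Since $J^n\leqC F$, the domain of $f$ is non-empty. Put $g:=f^{[m-1]}$ and $a:=d(g)$. Then $F\equivC f\star g\equivC g\star f$. From $g\leqC F$ and Lemma~\ref{lem:gain}(3) we obtain $a\leq j+n$.

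We first use that $g$ can be applied before $f$. We have
\[(J^j\star f)\star g\leqC J^{j+n}\equivW J^{j+n-a}\star J^a,\]
and Theorem~\ref{thm:cancel} yields $J^j\star f\leqC J^{j+n-a}$. Since $J^j\leqC J^j\star f$, the number $k:=n-a$ is non-negative, and
\begin{equation}\label{eq:upper}
J^j\star f\leqC J^{j+k}.
\end{equation}
By induction on $i$ it follows that $J^j\star f^{[i]}\leqC J^{j+ik}$, because
\[J^j\star f^{[i+1]}\leqC J^{j+ik}\star f\equivW J^{ik}\star(J^j\star f)\leqC J^{j+(i+1)k}.\]
Therefore $J^{j+n}\leqC J^j\star F\leqC J^{j+mk}$, and so $n\leq mk$.

Next we use that $g$ can be applied after $f$. We have $J^{a+k}=J^n\leqC g\star f$, so $\lambda(f)\geq k$ by Lemma~\ref{lem:division}. By Lemma~\ref{lem:gain} we obtain
\[mk\leq\lambda(f^{[m]})=\lambda(F)\leq n.\]
Hence $n=mk$, and (\ref{eq:upper}) is the asserted reduction.
\end{proof}

For the iterated limits themselves a second cancellation identifies the root.

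\begin{theorem}[Roots of iterated limits]\label{thm:limit-roots}
Let $f$ be a problem, $m\geq1$ and $n\geq0$. Then the following are equivalent:
\begin{enumerate}
\item $f^{[m]}\equivC\lim^{[n]}$,
\item $m$ divides $n$ and $f\equivC\lim^{[n/m]}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1). The problem $J^n$ has order $n$, witnessed by $j=0$. By Theorem~\ref{thm:roots} we have $n=mk$ for some $k$ with $f\leqC J^k$. Therefore
\[J^k\star J^{n-k}\equivW J^n\leqC f\star f^{[m-1]}\leqC f\star J^{n-k}.\]
Since $d(J^{n-k})=n-k$, Theorem~\ref{thm:cancel} yields $J^k\leqC f$.
\end{proof}

The Uniform Low Basis Theorem extends the divisibility criterion to closed choice after limits.

\begin{corollary}\label{cor:jumps}
Let $F$ be $\lim^{[n]}$, or $\C_X\star\lim^{[n]}$ with $X\in\{\IN,\Cantor,\IR\}$. Then $F$ has an $m$--th root if and only if $m$ divides $n$. This holds for $\equivW$ as well as for $\equivC$.
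\end{corollary}
\begin{proof}
For $\lim^{[n]}$ this follows from Theorem~\ref{thm:limit-roots}. For $F=\C_X\star J^n$ we have $J^n\leqW F$, and $J^1\star F\equivW J^{n+1}$ by Fact~\ref{fact:choice}(2). So $F$ has order $n$, and Theorem~\ref{thm:roots} applies. Conversely, $(\C_X\star J^k)^{[m]}\equivW\C_X\star J^{km}$ holds by Fact~\ref{fact:choice}(2) if $k\geq1$, and by Fact~\ref{fact:choice}(1) if $k=0$.
\end{proof}

The Bolzano-Weierstra\ss{} Theorem for the reals is equivalent to $\C_\Cantor\star\lim$ \cite{BGM12}. This gives the following special cases.

\begin{corollary}[No half jump]
Neither $\lim$ nor the Bolzano-Weierstra\ss{} Theorem has an $m$--th root for any $m\geq2$. In particular, no operator assigns an exact square root to every Weihrauch degree.
\end{corollary}

Witnesses $j>1$ are useful too. Let $\RT^n_2$ be the problem of finding an infinite homogeneous set for a two-coloring of the $n$--element subsets of $\IN$.

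\begin{corollary}[Ramsey's Theorem]
If $\RT^{n+2}_2$ has an $m$--th root, then $m$ divides $n$. In particular, $\RT^3_2$ has no square root.
\end{corollary}
\begin{proof}
We show that $\RT^{n+2}_2$ has order $n$. The reduction $J^n\leqW\RT^{n+2}_2$ is proved in \cite{BR17}. By the relativized form of a theorem of Cholak, Jockusch and Slaman \cite[Section~12]{CJS01}, every $r$--computable instance has a solution $q$ with $(r\oplus q)''\leqT r^{(n+2)}$.

Let $r=\langle w,p\rangle$, where $p$ is a coloring. The statement that $\Phi_e(r^{(n+2)})$ is a pair $\langle q,(r\oplus q)''\rangle$ with $q\in\RT^{n+2}_2(p)$ is arithmetical in $e$ and $r$. So there is a fixed $j\geq2$ such that $r^{(n+j)}$ finds such an $e$, uniformly in $r$. From $e$ and $r^{(n+j)}$ we can then compute $q$ and $(r\oplus q)^{(j)}$. Hence $J^j\star\RT^{n+2}_2\leqW J^{j+n}$.
\end{proof}

\section{Roots of Closed Choice and Approximate Roots}\label{sec:choice}

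Closed choice on its own behaves quite differently from the limit. It is trivially a root of itself, but it also has roots that need any prescribed number of steps. We write $f\sqcup g$ for the coproduct, whose instances $\langle 0,p\rangle$ and $\langle 1,p\rangle$ are passed to $f$ and $g$, respectively. The problem $\NON$ maps $p$ to the set of all $q\nleqT p$. We have $\NON\leqW\C_\Cantor$, since one can choose a two-valued function that is diagonally non-computable relative to $p$.

\begin{proposition}[Roots of closed choice]
Let $X\in\{\Cantor,\IR,\Baire\}$ and $m\geq2$. Then there is a problem $f$ with $f^{[m-1]}\lW f^{[m]}\equivW\C_X$.
\end{proposition}
\begin{proof}
Let $h$ have as instances all $\langle p,q_1,\dots,q_{m-1}\rangle$ such that $p\in\dom(\C_X)$ and
\[p<_{\rm T}p\oplus q_1<_{\rm T}\dots<_{\rm T}p\oplus q_1\oplus\dots\oplus q_{m-1},\]
with solution set $\C_X(p)$. Put $f:=\NON\sqcup h$. Then $f\leqW\C_X$, and hence $f^{[m]}\leqW\C_X$ by Fact~\ref{fact:choice}(1). Conversely, $m-1$ calls to $\NON$ and one call to $h$ solve $\C_X$. Since $f$ has a computable instance, $f^{[m-1]}\leqW f^{[m]}$.

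By \cite{Lac68} there are Turing degrees ${\bf0}={\bf a}_0<\dots<{\bf a}_{m-1}$ that form an initial segment of the Turing degrees. Consider a computable instance of $f^{[m-1]}$. We answer its $i$--th call, for $i=1,\dots,m-1$, by a point of degree ${\bf a}_i$. This is possible, since by induction the instance of the $i$--th call is computable in ${\bf a}_{i-1}$. That degree bounds fewer than $m$ degrees, so the call cannot go to $h$ and must go to $\NON$.

Thus every computable instance of $f^{[m-1]}$ has a solution that bounds at most $m$ degrees. On the other hand, $m$ consecutive calls to $\NON$ form a computable instance of $f^{[m]}$ all of whose solutions bound at least $m+1$ degrees. Hence $f^{[m]}\not\leqW f^{[m-1]}$.
\end{proof}

We can now dispose of the other two readings of Pauly's question. Let $c_z$ be the total constant function with value $z$.

\begin{proposition}[Approximate roots]
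Let $m\geq2$.
\begin{enumerate}
\item If $F\not\leqC\id$, then there is no $\leqW$--least $g$ with $F\leqW g^{[m]}$.
\item If $n\geq1$, then there is no $\leqW$--greatest $g$ with $g^{[m]}\leqW\lim^{[n]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $F_z$ have the instances $\langle z,p\rangle$ with $p\in\dom(F)$ and the solutions $F(p)$. Put $g_z:=c_z\sqcup F_z$. Then $F\leqW g_z^{[2]}\leqW g_z^{[m]}$. A least $g$ would therefore satisfy $g\leqW g_z$ for all $z$. There are only countably many reductions, so the same pair $H,K$ works for two distinct points $y$ and $z$. The problems $F_y$ and $F_z$ have no instance in common, so $H$ always addresses the first summand. Hence $g\leqW c_z\leqC\id$, and $F\leqW g^{[m]}\leqC\id$. This is a contradiction.

(2) Let $z:=\emptyset^{(n)}$. The $m$--th powers of $c_z$ and of $\C_\Cantor$ are both reducible to $\lim^{[n]}$, the latter by Fact~\ref{fact:choice}. A greatest $g$ would lie above both problems, and we would obtain $\C_\Cantor\star c_z\leqW g^{[m]}\leqW\lim^{[n]}$. But $\C_\Cantor\star c_z$ has a computable instance without a $z$--computable solution, namely one that computes $\NON(z)$. No problem below $\lim^{[n]}$ has such an instance.
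\end{proof}

\section{Countable Closed Sets and Quotients}

We turn to the second question. The following is the weak listing problem for Cantor space from \cite{KMP20}. Its solutions do not have to reveal the cardinality of the set.

\begin{definition}[Listing]\rm
The instances of $\List$ are the names, by negative information, of countable closed sets $A\subseteq\Cantor$. A solution, called a {\em list} of $A$, is a sequence $(b_ix_i)_{i\in\IN}$ with $b_i\in\{0,1\}$, $x_i\in\Cantor$ and $A=\{x_i:b_i=1\}$.
\end{definition}

We have $\lim\leqW\List$. Indeed, a list of $\{0^\omega\}\cup\{0^n10^\omega:n\notin p'\}$ enumerates the complement of $p'$. Kihara, Marcone and Pauly proved $\List^{[3]}\equivW\UC_\Baire$ \cite{KMP20}; see also \cite{Pau20}.

The lists of a set do not form a compact space, so the Quotient Theorem of \cite{BBP12} does not apply to them directly. However, the possible initial parts of a given length do form a compact space, and this suffices for one additional limit. The proof combines this observation with the familiar technique of generic enumerations \cite{AKMS89}.

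\begin{theorem}[Quotients by lists]\label{thm:list}
Let $h:\subseteq\Baire\to\Baire$ be single-valued and let $g$ be a problem.
\begin{enumerate}
\item If $h\leqW\List\star g$, then $h\leqW\lim\star\,g$.
\item If $h\leqW\lim\star\,\List\star g$, then $h\leqW\lim\star\lim\star\,g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p\in\dom(h)$, let $q$ be any answer to the call to $g$, and put $u:=\langle p,q\rangle$. From $u$ the reduction computes a name of a countable closed set $A$. It suffices to compute $h(p)$ uniformly from $u'$ in case (1), and from $u''$ in case (2).

Let $B:=0\Cantor\cup1A$. The lists of $A$ are the sequences in $B$ in which every element of $1A$ occurs. As $A$ is countable, every finite sequence in $B$ can be extended to a list. A {\em pattern} is a finite sequence $\sigma$ of binary words, regarded as prefixes of the first entries of a list. It is {\em admissible} if each $\sigma_i$ has an extension in $B$. By compactness, $u'$ decides admissibility uniformly. Every admissible pattern is part of a list, and every finite part of a list is admissible.

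(1) There is a computable $K$ with $K\langle u,\ell\rangle=h(p)$ for every list $\ell$ of $A$. Hence $h(p)(n)=v$ holds if and only if the machine for $K$ produces $v$ at position $n$ from $u$ and some admissible pattern. We can search for such a pattern with the help of $u'$.

(2) Functions below $\lim$ are limit computable. So there is a computable $K$ such that
\[\lim_{t\to\infty}K\langle u,\ell\rangle\langle n,t\rangle=h(p)(n)\]
for all $n$ and every list $\ell$ of $A$. We call $(x_0,\dots,x_{k-1})\in B^k$ {\em $(n,s,v)$--stable} if there are no $t\geq s$ and no admissible pattern $\sigma$ of length at least $k$ such that
\begin{itemize}
\item $\sigma_i$ is a prefix of $x_i$ for all $i<k$, and
\item the machine for $K$ produces from $u$ and $\sigma$ a value other than $v$ at position $\langle n,t\rangle$.
\end{itemize}
We claim that $h(p)(n)=v$ if and only if there is an $(n,s,v)$--stable tuple for some $s$.

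If there is such a tuple, we extend it to a list $\ell$. Then $K\langle u,\ell\rangle\langle n,t\rangle=v$ for all $t\geq s$, and so $h(p)(n)=v$.

If there is none, we build a list in stages, starting with the empty tuple. At stage $s$ we take a pattern $\sigma$ which shows that the current tuple is not $(n,s,v)$--stable. We append points of $B$ that extend the remaining words of $\sigma$. Then we append the $s$--th element of $1A$ in some fixed enumeration, or $0^\omega$ if there is no such element. The resulting list $\ell$ satisfies $K\langle u,\ell\rangle\langle n,t\rangle\neq v$ for infinitely many $t$, and so $h(p)(n)\neq v$. This proves the claim.

For fixed $k,n,s,v$, the stable tuples form a subset of the compact space $(\Cantor)^k$ that is co-c.e.\ closed relative to $u'$, uniformly in all parameters. Hence $u''$ decides whether this set is empty. A search for $k,s,v$ for which it is non-empty computes $h(p)(n)$.
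\end{proof}

\begin{corollary}
A single-valued $h:\subseteq\Baire\to\Baire$ satisfies $h\leqW\List\star\List$ if and only if $h\leqW\lim^{[2]}$. In particular, $\List\star\List\lW\UC_\Baire$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:list}(1) with $g=\List$ and then Theorem~\ref{thm:list}(2) with $g=\id$. The converse follows from $\lim\leqW\List$. Finally, $\List^{[2]}\leqW\List^{[3]}\equivW\UC_\Baire$, and the single-valued function $J^3$ is reducible to $\List^{[3]}$ but not to $\lim^{[2]}$.
\end{proof}

\section{Conclusions}

The Weihrauch lattice has no square-root operator in any of the three senses that we have considered. The table collects what we have proved about exact roots.

\begin{center}
\begin{footnotesize}
\begin{tabular}{ll}
{\bf Problem} & {\bf Roots}\\\hline
$\lim^{[n]}$ & an $m$--th root exists iff $m\mid n$; it is unique up to an oracle\\
$\C_X\star\lim^{[n]}$ for $X=\IN,\Cantor,\IR$ & an $m$--th root exists iff $m\mid n$\\
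$\RT^{n+2}_2$ & an $m$--th root exists only if $m\mid n$\\
$\C_\Cantor$, $\C_\IR$, $\C_\Baire$ & for each $m\geq2$ there is a root that needs exactly $m$ steps\\
$\UC_\Baire$ & $\List$ is a root that needs exactly three steps
\end{tabular}
\end{footnotesize}
\end{center}

We have not treated the transfinite levels of the Borel hierarchy. We do not know whether the oracle can be removed from the uniqueness statement in Theorem~\ref{thm:limit-roots}, or whether $\RT^4_2$ has a square root.

\end{document}
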